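\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\dv{\operatorname{div}}
\def\ord{\operatorname{ord}}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Rank 1 Valuation Semigroups of Singular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Suppose that $(R,m_R)$ is a Noetherian local domain, dominated by a rank 1 valuation $\nu$ of its quotient field. The values of the nonzero elements of $m_R$ form a subsemigroup $S^R(\nu)$ of $\RR_+$. Cutkosky and Teissier \cite{CT} asked which semigroups arise in this way.

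Some constraints hold in every dimension. The rational rank of $S^R(\nu)$ is at most $\dim R$ \cite{Ab}, and Cutkosky, Dalili and Kashcheyeva \cite{CDK} prove that $S^R(\nu)$ has $O(n^{\dim R})$ elements below $n$. Exact answers are known for two classes of rings.
\begin{enumerate}
\item[1.] Local domains of dimension one give precisely the finitely generated semigroups of rational rank 1 (Section 5 of \cite{CDK}).
\item[2.] Regular local rings of dimension two are treated by Spivakovsky \cite{S} when the residue field is algebraically closed (see also \cite{FJ}), and by Cutkosky and Vinh \cite{CV} in general.
\end{enumerate}
Cutkosky and Vinh take up the question for arbitrary domains of dimension two, and show that their classification already fails on a rational double point. Dutta \cite{D} computes the semigroups of certain valuations on abelian quotient singularities. We know of no proposed answer for general singularities.

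In this paper we determine all subsemigroups of $\QQ_+$ which are value semigroups on two dimensional local domains of equicharacteristic zero. The rings need not be normal or excellent, and their residue fields are not prescribed.

The answer uses two definitions. A {\it plane sequence} consists of positive rational numbers $\beta_0,\beta_1,\ldots$ and positive integers $n_1,n_2,\ldots$ such that, with $G_i=\ZZ\beta_0+\cdots+\ZZ\beta_i$,
$$
n_i\beta_i\in G_{i-1}\quad\mbox{and}\quad \beta_{i+1}>n_i\beta_i\quad\mbox{for }i\ge1,
$$
and $G_i\ne G_{i-1}$ for infinitely many $i$. Set $d_1=1$ and $d_{i+1}=n_id_i$. Each $N\in\NN$ has a unique expansion $N=\sum j_id_i$ with {\it digits} $0\le j_i<n_i$, and we put
$$
w(N)=\sum_{i\ge1} j_i\beta_i,\qquad v(a,N)=a\beta_0+w(N).
$$
By \cite{S} and \cite{CV}, the non finitely generated subsemigroups of $\QQ_+$ which come from regular local rings of dimension two are the sets $v(\NN^2\setminus\{0\})$.

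A set $\Delta\subset\NN^2\setminus\{0\}$ is a {\it periodic wedge} if there are a rational number $\theta\ge0$ and positive integers $c,q$, with $\theta q\in\NN$, such that
\begin{enumerate}
\item[(W1)] $(a,N)\in\Delta$ if $a\ge\theta N+c$, and $(a,N)\notin\Delta$ if $a<\theta N$;
\item[(W2)] for $N\ge c$, $(a,N)\in\Delta$ if and only if $(a+\theta q,N+q)\in\Delta$.
\end{enumerate}

Our main result is Theorem \ref{Main}: {\it a subsemigroup of $\QQ_+$ is a value semigroup on a two dimensional local domain containing $\QQ$ if and only if it is finitely generated, or is equal to $v(\Delta)$ for some plane sequence and some periodic wedge $\Delta$.} Thus allowing arbitrary singularities has exactly the effect of replacing $\NN^2$ by a periodic wedge. Bounds on growth cannot detect this condition (Example \ref{ExPer}).

The only other possible rational rank is 2, and it is treated in Theorem \ref{Main2}. Such a value semigroup lies between the lattice points of a plane cone and a translate of them, and we find all cones which appear. When the cone has a rational edge we again obtain a complete classification. Cycles in the resolution graph produce cones with irrational edges. For these we determine the semigroup only outside two strips of bounded width.

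The proof has three parts. In Sections \ref{Cone} and \ref{Per} we analyze valuations of rational rank 2 on a resolution of singularities. The idea of deriving periodicity from the Picard group of a thickened exceptional curve is due to Cutkosky and Srinivas \cite{CS}, and is developed further in \cite{CHR}. Here we must also control a prescribed point of the curve and the nonnormal locus of $R$. In Section \ref{Approx} we show that a nondiscrete valuation of rational rank 1 has the same leading exponents on the whole of $R$ as one nearby valuation of rational rank 2. In Section \ref{Constr} we construct the rings. The final section contains the classification and two examples, the second of which shows that periodicity can fail in positive characteristic.

\section{Notation}\label{Not}

Local rings are Noetherian, semigroups are nonempty, $0\in\NN$, and valuations are real valued. We write $\nu(M)$ for the set of values of the nonzero elements of a set $M$. A valuation is {\it discrete} if its value group is cyclic.

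We say that a semigroup $S\subset\RR_+$ {\it occurs in dimension two} if $S=S^R(\nu)$ for a valuation $\nu$ dominating a two dimensional local domain $R$ which contains $\QQ$. We call $S$ {\it doubly periodic} if
$$
S=F_0\cup(F+\NN\lambda+\NN\mu)
$$
for some finite sets $F_0,F$ and some $\lambda,\mu\in\RR_+$.

A valuation $\nu$ dominating $R$ extends by continuity to a function $\hat R\to\RR\cup\{\infty\}$ with the same finite values. The elements of infinite value form a prime ideal $I$, and $\nu$ is discrete if $\dim\hat R/I=1$. So if $\dim R=2$ and $\nu$ is not discrete, we may replace $R$ by the two dimensional complete domain $\hat R/I$ without changing $S^R(\nu)$. If in addition $R$ is regular, then $I=0$.

\section{Plane sequences and key polynomials}\label{Plane}

Fix a plane sequence, and set $\delta_i=\beta_i-w(d_i-1)$ for $i\ge1$.

\begin{Lemma}\label{digits}
We have $\beta_1=\delta_1<\delta_2<\cdots$, and the following hold.
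\begin{enumerate}
\item[1.] If the first nonzero digit of $M$ is $j_i$, and $0\le t,t'<d_i$, then
$$
w(M+t')-w(M-1-t)=\delta_i+w(t)+w(t').
$$
In particular, $w(N')-w(N)\ge(N'-N)\beta_1$ whenever $N'\ge N$.
\item[2.] Every element of $G_{i-1}$ is $a\beta_0+w(N)$ with $a\in\ZZ$ and $0\le N<d_i$. For such $N$ we have $w(N)<\beta_i$.
\item[3.] If $v(a,N)=n_i\beta_i$ and $N=d_{i+1}-1-t$ with $t\ge0$, then $a\beta_0=\delta_i+w(t)\ge(t+1)\beta_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $w(d_i-1)=\sum_{l<i}(n_l-1)\beta_l$, we have $\delta_{i+1}-\delta_i=\beta_{i+1}-n_i\beta_i>0$. Subtracting $t<d_i$ from $d_i-1$ requires no borrowing, so $w(d_i-1-t)=w(d_i-1)-w(t)$. This gives 1 and 3. For 2, reduce the coefficients of $\beta_{i-1},\ldots,\beta_1$ in turn modulo $n_{i-1},\ldots,n_1$, and note that $w(N)\le\beta_i-\delta_i$.
\end{proof}

The initial terms of a plane sequence can be absorbed into the wedge. Given $m\ge1$, let $d=d_m$ and let $\epsilon$ be the positive generator of $G_{m-1}$. Then $\epsilon,\beta_m,\beta_{m+1},\ldots$, with the integers $n_m,n_{m+1},\ldots$, is a plane sequence. Its function $v$ is $v^{(m)}(b,n)=b\epsilon+w(dn)$. For $\Delta\subset\NN^2$ put
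$$
\Delta^{(m)}=\{(v(a,r)/\epsilon,\,n)\mid 0\le r<d,\ (a,r+dn)\in\Delta\},
$$
so that $v^{(m)}(\Delta^{(m)})=v(\Delta)$. We call this {\it regrouping at $m$}. If $\Delta$ satisfies (W1), define
$$
h(b,n)=b\epsilon-\theta dn\beta_0,\qquad \rho=\theta d\beta_0+\beta_m,
$$
and call $h(b,n)$ the {\it height} of $(b,n)$. By 2 of Lemma \ref{digits},
\begin{equation}\label{squeeze}
(b,n)\in\Delta^{(m)}\mbox{ if }h(b,n)\ge\rho+c\beta_0,\qquad
(b,n)\notin\Delta^{(m)}\mbox{ if }h(b,n)<0.
\end{equation}
It follows that regrouping takes periodic wedges to periodic wedges.

A {\it system of key polynomials} for the plane sequence, over a field $k$, is a sequence $P_0=x$, $P_1=y$, $P_2,\ldots$ in $k[x,y]$ such that for $i\ge1$,
\begin{equation}\label{key}
P_{i+1}=P_i^{n_i}+\sum_{N<d_{i+1},\ v(a,N)=n_i\beta_i}\lambda_{i,a,N}\,x^aP_{[N]},\qquad\lambda_{i,a,N}\in k.
\end{equation}
Here $P_{[N]}=\prod P_i^{j_i}$, where the $j_i$ are the digits of $N$. Induction and 3 of Lemma \ref{digits} show that
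\begin{equation}\label{shape}
P_{[N]}=y^N+\mbox{terms in $x^ay^b$ with $b<N$ and $a\beta_0+b\beta_1\ge N\beta_1$}.
\end{equation}
Hence the $x^aP_{[N]}$ are a basis of $k[x,y]$, and every element of $k[[x,y]]$ has a unique expansion as a series in them. A valuation $\nu$ is {\it adapted} to the system if
\begin{equation}\label{adapted}
\nu\Big(\sum\lambda_{a,N}x^aP_{[N]}\Big)=\min\{v(a,N)\mid\lambda_{a,N}\ne0\}.
\end{equation}
The next three statements come from the theory of key polynomials \cite{M}, \cite{S}, \cite{CV}. We give them in the form that we need.

\begin{Proposition}\label{CV}
Suppose that $\nu$ is a nondiscrete valuation with rational values which dominates $k[[x,y]]$. Then $\nu$ is adapted to a system of key polynomials for some plane sequence.
\end{Proposition}

\begin{proof}
Apply Theorem 4.2 of \cite{CV}, with coefficient set $k$. It produces polynomials $P_i$ satisfying (\ref{key}), whose values $\beta_i$ satisfy $n_i\beta_i\in G_{i-1}$ and $\beta_{i+1}>n_i\beta_i$, and such that (\ref{adapted}) holds for finite sums. The construction stops only if $\nu$ has rational rank 2 or a transcendental residue field extension. In the latter case $\nu$ would be discrete \cite{Ab}, so the sequence is infinite.

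Suppose that $n_i=1$ for all $i\ge m$. Then the $\beta_i$ increase in the cyclic group $G_{m-1}$, so they tend to infinity. Dividing a polynomial by $P_i$ for $i\gg0$, we find that its value is in $G_{m-1}$. This is impossible as $\nu$ is not discrete. Thus $d_i\to\infty$, the $x^aP_{[N]}$ span $k[x,y]$, and $\bigcup G_i$ is the value group, which is not cyclic.
\end{proof}

\begin{Lemma}\label{exist}
Suppose that $n_i\ge2$ for all $i$. Then over some field $k$ of characteristic zero there is a system of key polynomials, with an adapted valuation, such that no $P_{[N]}$ has a term of degree $N-1$ in $y$.
\end{Lemma}

\begin{proof}
By 2 of Lemma \ref{digits}, $n_i\beta_i=v(a_i,N_i)$ with $N_i<d_i$ and $a_i>0$. Let $X_0,X_1,\ldots$ be indeterminates, and set
$$
c_i=\frac{X_i^{n_i}}{X_0^{a_i}X_{[N_i]}},\qquad k=\QQ(c_1,c_2,\ldots),\qquad P_{i+1}=P_i^{n_i}-c_ix^{a_i}P_{[N_i]}.
$$
The assertion about terms follows from $N_i\le d_{i+1}-2$.

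Define $\nu$ by (\ref{adapted}), and give $P_i$ the weight $\beta_i$. For $f\ne0$, let $\mbox{in}(f)$ be obtained from the terms of least weight in the expansion of $f$ by replacing each $P_i$ with $X_i$. The monomials $X_0^aX_{[N]}$ are distinct modulo the multiplicative group generated by the $c_i$. So they are linearly independent over $k$, and $\mbox{in}(f)\ne0$.

We expand an arbitrary monomial in the $P_i$ by repeatedly substituting $c_ix^{a_i}P_{[N_i]}+P_{i+1}$ for $P_i^{n_i}$. The first summand has the same weight, the same image under $P\mapsto X$, and smaller degree in $y$. The second has larger weight, the same degree in $y$, and fewer factors. Hence the process stops. It shows that $\mbox{in}(fg)=\mbox{in}(f)\mbox{in}(g)$ and $\nu(fg)=\nu(f)+\nu(g)$.
\end{proof}

\begin{Lemma}\label{augment}
Suppose that $\nu$ is adapted to a system of key polynomials, $n_m\ge2$, and $\beta'>\beta_m$. For $N=r+d_mn$ with $0\le r<d_m$, set
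$$
P'_{[N]}=P_{[r]}P_m^n,\qquad w'(N)=w(r)+n\beta',\qquad v'(a,N)=a\beta_0+w'(N).
$$
Then formula (\ref{adapted}), with $P'$ and $v'$ in place of $P$ and $v$, defines a valuation $\nu'$.
\end{Lemma}

\begin{proof}
We have $\nu'(\sum f_nP_m^n)=\min\{\nu(f_n)+n\beta'\}$ when $\deg_yf_n<d_m$. By (\ref{key}), the initial forms of the $x^aP_{[r]}$ with $r<d_m$ span a subring of the graded ring of $\nu$. So if $f,g\ne0$ have degree less than $d_m$, and $fg=r_0+r_1P_m$ is the division by $P_m$, then $\nu(r_0)=\nu(fg)<\nu(r_1)+\beta'$. Multiplicativity of $\nu'$ now follows as in Gauss' lemma, by considering in each factor the first term which attains the minimum.
\end{proof}

\section{The cone of a value semigroup}\label{Cone}

In Sections \ref{Cone} to \ref{Approx}, $R$ is a two dimensional complete local domain with a coefficient field $k$ of characteristic zero, $\nu$ is a nondiscrete valuation dominating $R$, and $S=S^R(\nu)$.

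Let $\overline R$ be the normalization of $R$. Choose $0\ne g\in m_R$ with $g\overline R\subset R$. If $\nu$ has rational rank 2, take $g$ divisible by two elements of $R$ whose values are rationally independent. Choose $u$ so that $(g,u)$ is $m_R$-primary. Let $Y\to\mbox{Spec}(\overline R)$ be a projective resolution of singularities, not an isomorphism, on which $gu=0$ has simple normal crossings. Let $E_1,\ldots,E_r$ be the exceptional curves, and let $\Gamma$ be the nonexceptional part of $\dv(g)$. A nonexceptional prime divisor on $Y$ is the spectrum of a complete local domain, so it meets $\bigcup E_i$ in exactly one point.

Since $\nu$ is not discrete, its center on $Y$ is a closed point $p$. Write $\OO=\OO_{Y,p}$. Blowing up the center a finite number of times, we arrange the following.
\begin{enumerate}
\item[1.] $p\notin\Gamma$. Indeed, if $x=0$ is exceptional and $y=0$ is a component of $\Gamma$ at $p$, the center leaves $\Gamma$ after $\lceil\nu(y)/\nu(x)\rceil$ blow ups.
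\item[2.] In rational rank 1, the only exceptional curve through $p$ is $E_1$. This follows from the Euclidean algorithm. We choose regular parameters $x,y$ in $\OO$ such that $x=0$ defines $E_1$.
\item[3.] In rational rank 2, $p$ lies on two exceptional curves $E_1$ and $E_2$, whose local equations $x$ and $y$ have rationally independent values. This follows from 1 and the choice of $g$.
\end{enumerate}
In both cases $\hat\OO=k(p)[[x,y]]$.

We compute intersection numbers over $k$ and divide them by $[k(p):k]$. The matrix $(E_i\cdot E_j)$ is negative definite, and $H^1(Y,\omega_Y\otimes\LL)=0$ for every invertible sheaf $\LL$ of nonnegative degree on all $E_i$ (Theorems 10.1 and 10.4 of \cite{K}). We use these facts in the following form.
\begin{enumerate}
\item[(N)] If $Z=\sum_{i\in J}e_iE_i$ and $Z\cdot E_i\le0$ for all $i\in J$, then $Z\ge0$.
\item[(V)] There is $\kappa\ge0$ such that $H^1(Y,\OO_Y(-D))=0$ for every divisor $D$ with $-D\cdot E_i\ge\kappa$ for all $i$.
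\end{enumerate}

For $0\ne f\in\OO$, we define a $\QQ$-divisor $D(f)$. Take the part of $\dv(f)$ consisting of the components through $p$. Add the unique combination of the $E_i$ not containing $p$ for which the sum has intersection number zero with each of these $E_i$. By (N), $D(f)$ is effective. For $E_i\ni p$ set
$$
h_i(f)=-D(f)\cdot E_i.
$$
Both $D$ and $h_i$ take products to sums.

\begin{Lemma}\label{interior}
\begin{enumerate}
\item[1.] If $0\ne f\in\overline R$, then $\dv(f)\ge D(f)$, and $h_i(f)\ge0$ for all $E_i\ni p$.
\item[2.] There is a constant $c_0$ with the following property. If $0\ne f\in\OO$ has $h_i(f)\ge c_0$ for all $E_i\ni p$, and $0\ne\lambda\in k(p)$, then $\eta f\in R$ for some unit $\eta\in\OO$ with residue $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For 1, the divisor $\dv(f)-D(f)$ has no component through $p$, its nonexceptional part is effective, and it has degree zero on each $E_i\not\ni p$. It is effective by (N). Hence its degree $h_i(f)$ on $E_i\ni p$ is nonnegative.

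For 2, fix a nonexceptional prime divisor $\Gamma_0$ through $p$. Consider $D=\lceil D(f)\rceil+Z_0+\Gamma$, where $Z_0$ is a fixed divisor supported on the $E_i\not\ni p$. Rounding changes intersection numbers by bounded amounts. Choose $Z_0$ with $-Z_0\cdot E_i$ large for all $E_i\not\ni p$, and then choose $c_0$ large. This ensures that $-(D+\Gamma_0)\cdot E_i\ge\kappa$ for all $i$.

By (V), every section of $\OO_Y(-D)$ on the affine scheme $\Gamma_0$ lifts to $Y$. As $f$ is a local equation of $D$ at $p$, there is a global section $\eta f$ such that $\eta$ has residue $\lambda$. The nonexceptional part of $D-\dv(g)$ is effective, so $D\ge\dv(g)$ by (N). Thus $\eta f\in g\overline R\subset R$.
\end{proof}

For the rest of this section, suppose that $\nu$ has rational rank 2. Let $s=\nu(x)$ and $t=\nu(y)$. Then $\nu$ is a monomial valuation on $\hat\OO$, and we identify $(a,b)\in\ZZ^2$ with the value $as+bt$. Set
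$$
A=-D(x)^2,\qquad B=-D(y)^2,\qquad C=D(x)\cdot D(y)=D(x)\cdot E_2.
$$
These are rational numbers, and
\begin{equation}\label{ABC}
A>0,\qquad B>0,\qquad C\ge1,\qquad AB>C^2.
\end{equation}
Let $\sigma=\sigma(A,B,C;s,t)$ be the closed cone in $\RR^2$ spanned by
$$
\big(Bs+Ct,\ (AB-C^2+C)s+At\big)\quad\mbox{and}\quad\big(Bs+(AB-C^2+C)t,\ Cs+At\big).
$$
Since $s/t$ is irrational, either edge is rational exactly when $(AB-C^2+C)C=AB$, which means $(AB-C^2)(C-1)=0$. So both edges are irrational if $C>1$. If $C=1$, they are spanned by $(1,A)$ and $(B,1)$.

\begin{Proposition}\label{cone}
There is $\xi_0\in\ZZ^2$ such that $\xi_0+(\sigma\cap\ZZ^2)\subset S\subset\sigma$.
\end{Proposition}

\begin{proof}
For $0\ne f\in\OO$, let $(a_1,b_1)$ and $(a_2,b_2)$ be the vertices of its Newton polygon with least first coordinate and least second coordinate, respectively. Factoring out $x^{a_1}y^{b_2}$, we find
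\begin{equation}\label{hi}
h_1(f)=Aa_1-b_1-(C-1)b_2,\qquad h_2(f)=Bb_2-a_2-(C-1)a_1.
\end{equation}
The linear system
$$
(At+s)\alpha_1-(C-1)t\alpha_2=1,\qquad (Bs+t)\alpha_2-(C-1)s\alpha_1=1
$$
has determinant $\Omega=Bs^2+(AB-C^2+2C)st+At^2>0$, and the inverse of its matrix has nonnegative entries. Its solution is $\alpha_1=(Bs+Ct)/\Omega$, $\alpha_2=(Cs+At)/\Omega$. Both generators of $\sigma$ have value $\Omega$, so
$$
\sigma=\{(a,b)\mid a\ge\alpha_1(as+bt),\ b\ge\alpha_2(as+bt)\}.
$$

Suppose that $f\in R$ has value $\gamma=as+bt$. Then $a_is+b_it\ge\gamma$ and $h_i(f)\ge0$ for $i=1,2$. Eliminating $b_1$ and $a_2$ gives
$$
(At+s)a_1-(C-1)tb_2\ge\gamma,\qquad(Bs+t)b_2-(C-1)sa_1\ge\gamma.
$$
Hence $a\ge a_1\ge\alpha_1\gamma$ and $b\ge b_2\ge\alpha_2\gamma$, so $(a,b)\in\sigma$.

Conversely, let $(a,b)\in\sigma\cap\ZZ^2$ have value $\gamma$. Put $a_1=\lceil\alpha_1\gamma\rceil$ and $b_2=\lceil\alpha_2\gamma\rceil$, and take the least integers $b_1,a_2$ for which $a_is+b_it\ge\gamma$. Then $f=x^{a_1}y^{b_1}+x^ay^b+x^{a_2}y^{b_2}$ has value $\gamma$. By (\ref{hi}), the $h_i(f)$ are bounded independently of $(a,b)$. Since $AB>C^2$, there are monomials on which both $h_i$ are as large as we wish. Multiply $f$ by a fixed such monomial, with exponent $\xi_0$, and apply 2 of Lemma \ref{interior}.
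\end{proof}

The support of $D(x)$ is the union of $E_1$ and those connected components of $\bigcup_{i\ge3}E_i$ which meet $E_1$. So $C>1$ exactly when the edge of the dual graph corresponding to $p$ lies on a cycle. Other effects of cycles on valuations are studied in \cite{GR}.

\begin{Proposition}\label{allcones}
Suppose that $A,B,C$ are rational numbers satisfying (\ref{ABC}), and that $s,t\in\RR_+$ are rationally independent. Then $\sigma(A,B,C;s,t)$ is the cone of a value semigroup on a normal complex surface singularity.
\end{Proposition}

\begin{proof}
Let $n$ be a common denominator of $A,B,C$. Take smooth rational curves $E_1,E_2$ which meet transversally at one point $p$. Add disjoint smooth rational curves of self intersection $-n$, of which $n(C-1)$ meet each of $E_1,E_2$ once, and the others meet just one of $E_1,E_2$, once. Let $r_i$ be the number which meet $E_i$. We choose $r_1,r_2$ so that $-A-r_1/n$ and $-B-r_2/n$ are integers, and take these as $E_1^2$ and $E_2^2$.

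This configuration has invariants $A,B,C$, and is negative definite by (\ref{ABC}). By plumbing it lies on a smooth complex surface, and it can be contracted to a normal point \cite{G}. For a normal ring, the proofs of Lemma \ref{interior} and Proposition \ref{cone} are valid with $g=1$. Apply them to the monomial valuation at $p$ with weights $s,t$.
\end{proof}

\section{Periodicity along a rational edge}\label{Per}

The source of periodicity is Theorem 7 of \cite{CS}. It states that if a cyclic subgroup is Zariski dense in a connected commutative algebraic group over an algebraically closed field of characteristic zero, then so is each of its infinite subsets. Now let $\xi$ be a point and $X$ a closed subset of any commutative algebraic group over such a field. Applying the theorem to the identity component of the closure of $\ZZ\xi$, we see that $\{n\in\NN\mid n\xi\in X\}$ is eventually periodic.

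\begin{Lemma}\label{Pic}
Suppose that $W$ is a one dimensional projective $k$-scheme, $T\subset W$ is a nonempty finite closed subscheme, and $\LL,\mathcal N$ are invertible sheaves on $W$, with $\mathcal N$ of degree zero on every component. Fix a trivialization of $\mathcal N|_T$ and a $k$-subspace $K$ of $H^0(T,\LL)$. Then
$$
\dim_k\{\tau\in H^0(W,\LL\otimes\mathcal N^n)\mid\tau|_T\in K\}
$$
is an eventually periodic function of $n$.
\end{Lemma}

\begin{proof}
We may suppose that $k$ is algebraically closed. Let $\pi:W\to W'$ pinch $T$ to a reduced point \cite{F}. Thus $W'$ is the projective curve whose functions are those of $W$ which restrict to a scalar on $T$. The sections of $\mathcal N$ which restrict to a scalar on $T$ form an invertible sheaf $\mathcal N'$ on $W'$, with $\pi^*\mathcal N'=\mathcal N$. The sections of $\LL$ which restrict into $K$ form a coherent sheaf $\mathcal F$ on $W'$. The number in question is $h^0(W',\mathcal F\otimes\mathcal N'^n)$.

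As $\mathcal N'$ has degree zero on every component, it is a point of the commutative algebraic group $\mbox{Pic}^0(W')$ (Sections 8.2 and 9.2 of \cite{BLR}). On this group the function $\mathcal M\mapsto h^0(\mathcal F\otimes\mathcal M)$ is upper semicontinuous, and hence bounded. Apply the preceding remark to the finitely many closed sets on which it is at least a given integer.
\end{proof}

In this section we suppose that $\nu$ has rational rank 2 and that $C=1$. Let $\EE_1$ and $\EE_2$ be the supports of $D(x)$ and $D(y)$. They cover $\bigcup E_i$, which is connected, and they meet only at $p$.

Choose an exceptional divisor $Z_1$ of degree zero on each curve of $\EE_1$ and of negative degree on each curve of $\EE_2$. All its coefficients are positive. Its part supported on $\EE_1$ is $qD(x)$ for some integer $q>0$. Since $Z_1\cdot E_1=0$, a local equation of $Z_1$ at $p$ is $z_1=x^qy^{Aq}$. Define $Z_2$ and $z_2$ symmetrically. The exponents of $z_1$ and $z_2$ span the edges of $\sigma$.

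Write $\Gamma=\sum\Gamma_j$, where the $\Gamma_j$ are multiples of distinct prime divisors. By the normal crossings condition they are disjoint. Each meets a single exceptional curve, at a point where $u$ vanishes only on that curve. After replacing $Z_1,Z_2$ by multiples, we may thus assume the following: if $\Gamma_j$ meets $\EE_i$, then $Z_i$ has a local equation $u^{\lambda_j}$ along $\Gamma_j$, where $\lambda_j$ is a positive integer. We call
$$
\ell_j=\lambda_j/\nu(z_i)
$$
the {\it slope} of $\Gamma_j$. As $\nu(z_1)/\nu(z_2)$ is irrational, a curve meeting $\EE_1$ and a curve meeting $\EE_2$ never have the same slope.

Let $\Lambda_j=H^0(\OO_{\Gamma_j})$, a finite free $k[[u]]$-module, and set
$$
Q=(\overline R/g\overline R)[1/u]=\bigoplus_j\Lambda_j[1/u],\qquad
\Lambda(\gamma)=\bigoplus_ju^{\lfloor\ell_j\gamma\rfloor}\Lambda_j.
$$
The $k((u))$-vector space $Q$ is graded by slope. For a $k((u))$-subspace $U$ of $Q$, let $R_U=\{f\in\overline R\mid f|_\Gamma\in U\}$.

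Suppose that $0\ne f\in\overline R$ and $\nu(f)\ge\gamma$. By (\ref{hi}) we have $b_1\le Aa_1$, so $\gamma\le a_1(s+At)=a_1\nu(z_1)/q$. Hence by Lemma \ref{interior},
\begin{equation}\label{order}
\dv(f)\ge a_1D(x)\ge\frac{\gamma}{\nu(z_1)}\,qD(x).
\end{equation}
This and the symmetric inequality show that $f|_\Gamma\in\Lambda(\gamma)$.

The next lemma replaces the conditions which define $R$ inside $\overline R$ by conditions which do not mix different slopes.

\begin{Lemma}\label{graded}
There is a graded subspace $U'$ of $Q$ such that $S$ and $\nu(R_{U'})$ have the same sufficiently large elements.
\end{Lemma}

\begin{proof}
Let $U$ be the image of $R[1/u]$ in $Q$. The $R$-module $R_U/R$ is annihilated by $g$ and by a power of $u$, so it has finite length. Thus $\nu(R_U)\setminus S$ is finite.

We claim that there is an integer $c_1$ such that, for all $\gamma\ge0$, every element of $u^{c_1}\Lambda(\gamma)$ is the restriction of an element of $\overline R$ of value greater than $\gamma$. Fix an effective exceptional divisor $Z_0$ with $-(Z_0+\Gamma)\cdot E_i\ge\kappa$ for all $i$, and let $n=\lfloor\gamma/\nu(z_1)\rfloor+1$. By (V), all sections of $\OO_Y(-nZ_1-Z_0)$ on $\Gamma$ lift to $Y$, and the lifts have value greater than $\gamma$. This proves the claim for elements supported on the $\Gamma_j$ which meet $\EE_1$. The others are treated with $Z_2$.

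Let $U'$ be spanned by the components of largest slope of the nonzero elements of $U$. Lift a homogeneous basis of $U'$ to a basis of $U$, and extend this assignment by the identity on a graded complement of $U'$. We obtain an automorphism $\psi$ of $Q$ with $\psi(U')=U$, such that $\psi-1$ and $\psi^{-1}-1$ strictly lower slopes. Therefore
$$
(\psi^{\pm1}-1)\Lambda(\gamma)\subset u^{c_1}\Lambda(\gamma)\quad\mbox{for }\gamma\gg0.
$$
Suppose that $f\in\overline R$ has large value $\gamma$. By the claim, adding an element of larger value changes $f|_\Gamma$ to $\psi(f|_\Gamma)$, or to $\psi^{-1}(f|_\Gamma)$. So $\gamma\in\nu(R_U)$ if and only if $\gamma\in\nu(R_{U'})$.
\end{proof}

\begin{Proposition}\label{periodic}
Suppose that $\gamma_0\in\sigma\cap\ZZ^2$ and $i\in\{1,2\}$. Then the set of $n\in\NN$ with $\gamma_0+n\nu(z_i)\in S$ is eventually periodic.
\end{Proposition}

\begin{proof}
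We take $i=1$, and write $\gamma_n=\gamma_0+n\nu(z_1)$. Choose an effective divisor $W$ with support $\EE_1$, such that $-(W+\Gamma)$ has degree at least $\kappa$ on each curve of $\EE_1$, and such that the coefficient $L$ of $E_1$ in $W$ satisfies $Ls>\gamma_0$. Let $e\ge0$ be the largest integer with $Ls-et>\gamma_0$, and set
$$
\LL_n=\OO_Y(eE_2-nZ_1).
$$
By (V), $H^1(Y,\LL_n(-W-\Gamma))=0$ for $n\gg0$.

Let $\Lambda$ be the sum of the $\Lambda_j$ such that $\Gamma_j$ meets $\EE_1$. We consider two conditions on a section $\tau\in H^0(W,\LL_n)$.
\begin{enumerate}
\item[(a)] The germ $\tau/z_1^n\in y^{-e}\OO/x^Ly^{-e}\OO$ has value $\gamma_0$.
\item[(b)] The function $(\tau/u^{n\lambda_j})_j$ on $W\cap\Gamma$ is the restriction of an element of $U'\cap\Lambda$.
\end{enumerate}
Condition (a) makes sense because $\nu(x^Ly^{-e})>\gamma_0$. We claim that for $n\gg0$, such a $\tau$ exists if and only if $\gamma_n\in\nu(R_{U'})$.

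Suppose that $f\in R_{U'}$ has value $\gamma_n$. By (\ref{order}), $f$ is a section of $\LL_n$ on $Y\setminus\EE_2$, an open set containing $W\setminus\{p\}$. Also, $f/z_1^n\in\OO[1/y]$ has value $\gamma_0$. A monomial $x^ay^b$ with $a<L$ and value at least $\gamma_0$ has $b\ge-e$, by the choice of $e$. Hence
$$
f/z_1^n\in y^{-e}\OO+x^L\OO[1/y],
$$
and the restriction of $f$ to $W\setminus\{p\}$ extends to a section $\tau$ on $W$. The monomial of value $\gamma_0$ has degree less than $L$ in $x$, so (a) holds. Since $U'$ is graded, it is stable under projection to $\Lambda[1/u]$, and the image is stable under multiplication by $(u^{-n\lambda_j})_j$. So (b) holds.

Conversely, suppose that $\tau$ satisfies (a) and (b), and let $(\chi_j)\in U'\cap\Lambda$ be as in (b). Take $\tau$ on $W$, take $u^{n\lambda_j}\chi_j$ on the $\Gamma_j$ meeting $\EE_1$, and take zero on the other $\Gamma_j$. These agree on $W\cap\Gamma$, and $W$ and $\Gamma$ have no common component. So they define a section of $\LL_n$ on $W+\Gamma$. For $n\gg0$ it lifts to $f\in H^0(Y,\LL_n)\subset\overline R$. Then $f\in R_{U'}$, and $\nu(f)=\gamma_n$ by (a). This proves the claim.

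Let $T$ be the union of $W\cap\Gamma$ and a large infinitesimal neighborhood of $p$ in $W$. The sheaf $\mathcal N=\OO_W(-Z_1)$ has degree zero on every component, and is trivialized on $T$ by $z_1$ and the $u^{\lambda_j}$. Let $K\supset K'$ be the subspaces of $H^0(T,\LL_0)$ defined by (b) together with the condition that the value at $p$ be at least $\gamma_0$, respectively greater than $\gamma_0$. They do not depend on $n$, and (a) and (b) say that $\tau|_T\in K\setminus K'$. The proposition follows from Lemma \ref{graded} and from Lemma \ref{Pic}, applied to $K$ and to $K'$.
\end{proof}

\begin{Corollary}\label{doubly}
If $C=1$, then $S$ is doubly periodic.
\end{Corollary}

\begin{proof}
The set $\sigma\setminus(\xi_0+\sigma)$ is the union of two strips along the edges of $\sigma$. The lattice points of each strip lie on finitely many half lines parallel to its edge. By Proposition \ref{periodic}, some lattice vector $\zeta_i$ on the $i$th edge is an eventual period of $S$ on all the half lines of the $i$th strip. We may assume that $\zeta_1+\zeta_2\in\xi_0+\sigma$.

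If $\xi\in S$ is outside the $i$th strip, then $\xi+\zeta_i\in\xi_0+\sigma$. So in all cases $\xi+\zeta_i\in S$ when $\xi\in S$ is large. The large elements of $S$ thus form a submodule of the finitely generated $(\NN\zeta_1+\NN\zeta_2)$-module $\sigma\cap\ZZ^2$. This submodule is finitely generated, by Dickson's lemma.
\end{proof}

\section{Valuations of rational rank 1}\label{Approx}

A valuation which approximates $\nu$ is usually expected to give information about a bounded part of $S$ only. In the next proof, a single approximation determines the wedge for all of $S$.

\begin{Theorem}\label{necessary}
Suppose that $\nu$ is nondiscrete and has rational values. Then $S=v(\Delta)$ for some plane sequence and some periodic wedge $\Delta$.
\end{Theorem}

\begin{proof}
We rescale so that $\nu(x)=1$. By Proposition \ref{CV}, the extension of $\nu$ to $\hat\OO=k(p)[[x,y]]$ is adapted to a system of key polynomials for a plane sequence with $\beta_0=1$.

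Let $\theta=-1/D(x)^2>0$. If $f=x^af_1\in\OO$ and $N=\ord f_1(0,y)<\infty$, then $\theta h_1(f)=a-\theta N$. Fix a positive integer $c\ge\theta c_0$, where $c_0$ is the constant of Lemma \ref{interior}.

Let $\Theta$ be the finite set of positive numbers of the form $a-w(t)-w(t')$ with $a,t,t'\in\NN$ and $a\le2c$. As the $\delta_i$ strictly increase, there is an $m$ such that
$$
n_m\ge2,\qquad\beta_m>2c,\qquad\Theta\cap[\delta_m,\delta_i]=\emptyset\mbox{ for all }i>m.
$$
Let $d=d_m$. Choose an irrational $\delta'$ between $\delta_m$ and $\delta_{m+1}$, and put $\beta'=\delta'+w(d-1)$. Then $\beta'>\beta_m$. Let $\nu'$ be the valuation of Lemma \ref{augment}. It extends to $\hat\OO$, and so dominates $R$. We make two comparisons.
\begin{enumerate}
\item[(A)] $P_{[N]}\equiv P'_{[N]}$ modulo $x^{2c}$ for all $N$.
\item[(B)] If $|a-a'|\le2c$, then $v(a',N')-v(a,N)$ and $v'(a',N')-v'(a,N)$ have the same sign, or both vanish.
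\end{enumerate}

For $i\ge m$, a term of the sum in (\ref{key}) has $a=\delta_i+w(t)$, by 3 of Lemma \ref{digits}. Since $\delta_i\notin\Theta$, we get $a>2c$. Thus $P_{i+1}\equiv P_i^{n_i}$ modulo $x^{2c}$, which gives (A).

For (B) we may suppose that $N\le N'$. We must compare $a-a'$ with the two increments $w(N')-w(N)$ and $w'(N')-w'(N)$. If the interval $(N,N']$ contains no multiple of $d$, the increments are equal. If it contains at least two, both increments are at least $\beta_m>2c$. If it contains exactly one, say $M$, write $N=M-1-t$ and $N'=M+t'$. By 1 of Lemma \ref{digits}, the increments are
$$
\delta_i+w(t)+w(t')\quad\mbox{and}\quad\delta'+w(t)+w(t')
$$
for some $i\ge m$. By the choice of $m$, they lie strictly on the same side of $a-a'$. This proves (B).

Order $\NN^2$ by $v$, breaking ties by the second coordinate. The {\it leading exponent} of $0\ne f\in\hat\OO$ is the first $(a,N)$ which appears in its expansion in the $x^aP_{[N]}$. Let $\Delta$ be the set of leading exponents of the nonzero elements of $m_R$. Define $\Delta'$ in the same way from $v'$ and the $x^aP'_{[N]}$. Then $S=v(\Delta)$ and $S^R(\nu')=v'(\Delta')$.

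We show that $\Delta$ satisfies (W1). Suppose that $f=x^{a_1}f_1\in m_R$ has leading exponent $(a,N)$, where $N_1=\ord f_1(0,y)<\infty$. By (\ref{shape}), $(a_1,N_1)$ appears in the expansion of $f$, and $a_1\le a$. As $v$ is strictly increasing in each variable, $N_1\ge N$. So by 1 of Lemma \ref{interior},
\begin{equation}\label{lead}
a\ge a_1\ge\theta N_1\ge\theta N.
\end{equation}
On the other hand, approximate $P_{[N]}$ closely by an element of $\OO$, and apply 2 of Lemma \ref{interior}. We obtain:
\begin{enumerate}
\item[(C)] If $a\ge\theta N+c$ and $0\ne\lambda\in k(p)$, then some element of $m_R\cap x^a\hat\OO$ has leading term $\lambda x^aP_{[N]}$.
\end{enumerate}
This proves (W1). The same arguments give (\ref{lead}), (C) and (W1) for the primed expansion.

We next show that $\Delta=\Delta'$. Let $(a,N)\in\Delta$ be the leading exponent of $f\in m_R$. To prove that $(a,N)\in\Delta'$, we may assume that $a<\theta N+c$. Then $a_1>a-c$ by (\ref{lead}). So by (A), the two expansions of $f$ have the same coefficients at all exponents with first coordinate less than $a+c$. Among those of these exponents which appear, $(a,N)$ comes first in the primed order too, by (B).

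Suppose that the primed leading exponent $(a',N')$ of $f$ is not $(a,N)$. Then $a'\ge a+c$, hence $N'<N$, and hence $a'\ge\theta N'+c$. By (C), we can cancel this term by subtracting an element of $m_R\cap x^{a+c}\hat\OO$. The subtraction raises the primed leading exponent, and changes no coefficient with first coordinate less than $a+c$. Only finitely many exponents precede $(a,N)$. So after finitely many steps we reach an element with primed leading exponent $(a,N)$. Thus $\Delta\subset\Delta'$. The argument is symmetric, so $\Delta=\Delta'$.

Finally, we regroup at $m$. We have
$$
S=v^{(m)}(\Delta^{(m)}),\qquad S^R(\nu')=\{b\epsilon+n\beta'\mid(b,n)\in\Delta^{(m)}\}.
$$
Since $\beta'$ is irrational, the second formula identifies $S^R(\nu')$ with $\Delta^{(m)}$. By (\ref{squeeze}), $\Delta^{(m)}$ satisfies (W1) with slope $\theta d/\epsilon$. In particular $\nu'$ has rational rank 2 on $R$, and its cone is rational. By Proposition \ref{cone}, the invariant $C$ of $\nu'$ is 1. Now apply Proposition \ref{periodic} to $\nu'$. It shows that $\Delta^{(m)}$ is eventually periodic on each of the finitely many half lines on which (W1) does not decide membership. Hence $\Delta^{(m)}$ is a periodic wedge.
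\end{proof}

\section{Construction of the rings}\label{Constr}

We first show that the values of an ideal, together with finitely many further elements, can be realized by a ring.

\begin{Proposition}\label{ideal}
Suppose that $T$ is a two dimensional domain of finite type over a field $k$ of characteristic zero. Suppose that $\nu$ is a valuation which is nonnegative on $T$, whose center is a maximal ideal with residue field $k$, and that $I$ is a nonzero ideal contained in the center. Let $S\subset\RR_+$ be a semigroup containing $\nu(I)$, such that $S\setminus\nu(I)$ is finite. Then $S$ occurs in dimension two.
\end{Proposition}

\begin{proof}
Let $s_1,\ldots,s_r$ be the elements of $S\setminus\nu(I)$, and choose $s_0\in\nu(I)$. There are integers $e_j\ge2$, with $e_0=2$, and elements $b_j\in I$ such that $\nu(b_j)=e_js_j$. By Noether normalization, $T/I$ is finite over $k[z]$ for some $z\in T$. After subtracting a constant and taking a power, we may assume that $\nu(z)\ge s_0$.

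Extend $\nu$ to $T[X_0,\ldots,X_r]$ by setting $\nu(X_j)=s_j$ and giving a polynomial the least value of its terms. In the quotient field, put
$$
c_j=X_j^{e_j}/b_j,\qquad k'=k(c_0,\ldots,c_r),\qquad T'=k'T,\qquad I'=k'I.
$$
The value of a polynomial in the $c_j$ with coefficients in $T$ is the least value of a coefficient. So $\nu$ is trivial on $k'$, and $\nu(I')=\nu(I)$. The ring $T''=T'[X_0,\ldots,X_r]$ is a free $T'$-module on the monomials with exponents $i_j<e_j$. The value of an element of $T''$ is the least value of its terms in this basis. Define
$$
T_0=k'[z+X_0,X_1,\ldots,X_r]+IT''.
$$
The $X_j$ are nilpotent modulo $IT''$, so $T''/IT''$ is finite over $k'[z+X_0]$. Hence $T''$ is finite over $T_0$. By the Artin--Tate lemma, $T_0$ is a two dimensional domain of finite type over $k'$. The center of $\nu$ on $T_0$ is a maximal ideal. Let $R$ be the localization of $T_0$ at this ideal. Then $S^R(\nu)=\nu(T_0)\setminus\{0\}$, and this set contains $S$.

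Since $X_0^2\in I'$, every element of $T_0$ has the form
$$
\sum_{i_j<e_j}(f_i+X_0\tilde f_i)X_1^{i_1}\cdots X_r^{i_r},
$$
where $f_i,\tilde f_i\in T'$ are congruent modulo $I'$ to $P(z)$ and $P'(z)$, for a polynomial $P$ over $k'$ depending on $i$ and its derivative $P'$. So it suffices to show that for such a pair $(f,\tilde f)\ne(0,0)$,
$$
\min\{\nu(f),\,s_0+\nu(\tilde f)\}\in\nu(I)\cup\{0\}.
$$
This is clear if the second number attains the minimum, because $I'$ is an ideal of $T'$. Suppose then that $\nu(f)<s_0+\nu(\tilde f)$, so that $\nu(f)<\nu(z\tilde f)$. If $P=0$, then $f\in I'$. If $P(0)\ne0$, then $\nu(f)=0$. Otherwise, since the characteristic is zero, $P(Z)$ and $ZP'(Z)$ vanish to the same order at $0$. Thus $\psi P=\varphi ZP'$ for some polynomials $\varphi,\psi$ with $\psi(0)\ne0$. The element $\psi(z)f-\varphi(z)z\tilde f$ lies in $I'$ and has value $\nu(f)$.
\end{proof}

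\begin{Corollary}\label{suff2}
Every doubly periodic semigroup $S\subset\RR_+$ of rational rank 2 occurs in dimension two.
\end{Corollary}

\begin{proof}
Write $S=F_0\cup(F+\NN\lambda+\NN\mu)$, and let $\overline S$ be the monoid generated by $F_0$, $F$, $\lambda$ and $\mu$. It generates the same group as $S$. So $T=\QQ[\overline S]$ is a two dimensional domain of finite type, with a natural valuation. The elements of $S$ which exceed all elements of $F_0$ form an ideal of $\overline S$. Apply Proposition \ref{ideal} to the corresponding monomial ideal.
\end{proof}

\begin{Theorem}\label{sufficient}
Suppose that a plane sequence and a periodic wedge $\Delta$ are given, and that $S=v(\Delta)$ is closed under addition. Then $S$ occurs in dimension two.
\end{Theorem}

\begin{proof}
Deleting the $\beta_i$ with $n_i=1$ does not change $v$. So we may assume that all $n_i\ge2$, and also that $\beta_0=1$. Let $\overline n_i=[G_i:G_{i-1}]$. Choose $m$ such that, with $d=d_m$,
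$$
\overline n_m\ge2,\qquad d\ge c,\qquad\beta_m\ge c,\qquad\gcd(d_i,q)=\gcd(d,q)\mbox{ for all }i\ge m,
$$
and regroup at $m$. By (\ref{squeeze}) and (W2), the set $\Delta^{(m)}$ has the following properties.
\begin{enumerate}
\item[1.] Its points have nonnegative height, and it contains all points of $\NN^2$ of height at least $2\rho$.
\item[2.] For $n\ge1$, whether $(b,n)\in\Delta^{(m)}$ depends only on $h(b,n)$ and on the class of $dn$ modulo $q$.
\end{enumerate}

We first prove that $\Delta^{(m)}$ is closed under addition. Let $(b',n')$ and $(b'',n'')$ be two of its points, with sum $(b,n)$. There is an infinite set $J$ of indices $i>m$ with $\overline n_i\ge2$, for which the $d_i$ all have the same class modulo $q$. This class generates the same subgroup of $\ZZ/q\ZZ$ as $d$. By property 2, we may therefore move the two points, keeping their heights, so that $dn'$ and $dn''$ are the sums of the $d_i$ over two disjoint finite subsets of $J$. A point with second coordinate zero is not moved, and the others keep a positive second coordinate.

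Now $w(dn)=w(dn')+w(dn'')$. As $S$ is a semigroup,
$$
b\epsilon+w(dn)=b^*\epsilon+w(dn^*)\quad\mbox{for some }(b^*,n^*)\in\Delta^{(m)}.
$$
If $n^*=n$ we are done. Otherwise, let $i\ge m$ be the last position at which the digits of $dn$ and $dn^*$ differ. These two digits are congruent modulo $\overline n_i$, and the digit of $dn$ is less than $\overline n_i$. Hence $n^*>n$. Further, $n^*\ne n+1$, because $w(d(n+1))-w(dn)=\beta_m\notin\ZZ\epsilon$. So $n^*\ge n+2$. By 1 of Lemma \ref{digits}, applied to the regrouped sequence,
$$
h(b,n)=h(b^*,n^*)+\theta d(n^*-n)+w(dn^*)-w(dn)\ge2\rho.
$$
Thus $(b,n)\in\Delta^{(m)}$.

Let $M$ be obtained from $\Delta^{(m)}$ by removing the finitely many points $(b,0)$ of height less than $2\rho$. Then $M$ is closed under addition. By 1 and 2, it is also stable under translation by $(\theta dq/\epsilon,q)$. Apply Lemma \ref{exist} to the regrouped sequence. We obtain key polynomials in $k[x,y]$ and an adapted valuation $\nu$, with $\nu(x)=\epsilon$ and $\nu(y)=\beta_m$. Let $I$ be the span of the monomials with exponents in $M$, and set
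$$
z=x^{\theta dq/\epsilon}y^q,\qquad T=k[z]+I.
$$
Then $T$ is a ring and $I$ is an ideal of $T$. For $(b_0,0)\in M$, all exponents of $T$ lie in the cone spanned by those of $x^{b_0}$ and $z$. So $T$ is finite over $k[x^{b_0},z]$.

Suppose that $(b,n)\in M$. By (\ref{shape}) and Lemma \ref{exist}, each monomial $x^{b'}y^{n'}$ of $x^bP_{[n]}-x^by^n$ has $n'\le n-2$ and $b'\epsilon+n'\beta_m\ge b\epsilon+n\beta_m$. Therefore
$$
h(b',n')\ge h(b,n)+(n-n')\rho\ge2\rho,
$$
and $(b',n')\in M$. By induction on $n$, the $x^bP_{[n]}$ with $(b,n)\in M$ form a basis of $I$. Hence $\nu(I)=v^{(m)}(M)$, which is a subset of $S$ with finite complement. The theorem follows from Proposition \ref{ideal}.
\end{proof}

\section{Which semigroups occur in dimension two?}\label{Which}

\begin{Theorem}\label{Main}
Suppose that $S$ is a subsemigroup of $\QQ_+$. The following are equivalent.
\begin{enumerate}
\item[1.] $S=S^R(\nu)$ for a valuation $\nu$ dominating a two dimensional Noetherian local domain $R$ which contains $\QQ$.
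\item[2.] The same holds with $R$ essentially of finite type over a field of characteristic zero.
\item[3.] Either $S$ is finitely generated, or $S=v(\Delta)$ for some plane sequence and some periodic wedge $\Delta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume 1. If $\nu$ is discrete, then $S$ is isomorphic to a subsemigroup of $\NN$, and so is finitely generated. Otherwise we may take $R$ complete, as in Section \ref{Not}, and 3 follows from Theorem \ref{necessary}.

Assume 3. If $S$ is finitely generated, extend the natural valuation of the one dimensional ring $\QQ[S\cup\{0\}]$ to $\QQ[S\cup\{0\}][y]$, giving $y$ a value in $S$ and a polynomial the least value of its terms. Localizing at the center gives 2. In the other case 2 follows from Theorem \ref{sufficient}, since the rings built in Proposition \ref{ideal} are essentially of finite type over a field. Finally, 2 implies 1.
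\end{proof}

\begin{Theorem}\label{Main2}
Suppose that $S\subset\RR_+$ is a semigroup of rational rank 2, generating the group $G$.
\begin{enumerate}
\item[1.] If $S$ occurs in dimension two, then $G$ has a basis $s,t>0$, and there are rational numbers $A,B,C$ satisfying (\ref{ABC}) and $\xi_0\in G$, such that
$$
\xi_0+(\sigma\cap G)\subset S\subset\sigma,\qquad\sigma=\sigma(A,B,C;s,t).
$$
Every cone of this form appears.
\item[2.] Suppose that the closed cone spanned by $S$ in $G\otimes\RR$ has a rational edge. Then $S$ occurs in dimension two if and only if $S$ is doubly periodic.
\end{enumerate}
\end{Theorem}

\begin{proof}
After passing to a complete ring, 1 follows from Propositions \ref{cone} and \ref{allcones}. A rational edge forces $C=1$, so 2 follows from Corollaries \ref{doubly} and \ref{suff2}.
\end{proof}

In \cite{CDK} it is shown that a linear bound on growth characterizes value semigroups in dimension one. The semigroups of the next example all lie between one value semigroup of a regular local ring and a translate of it, yet only countably many of them occur in dimension two. The plane sequence is that of Example 4.6 of \cite{CDK}.

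\begin{Example}\label{ExPer}(periodicity is necessary)

Let $\beta_0=1$, $\beta_1=\frac32$, and $\beta_{i+1}=2\beta_i+2^{-i-1}$, $n_i=2$ for $i\ge1$. For $X\subset\NN$, let
$$
S_X=\{a+w(N)\mid a,N\in\NN,\ a\ge2\}\cup\{1+w(N)\mid N\in X\}.
$$
Then $S_X$ is a semigroup, and it occurs in dimension two if and only if $X$ is eventually periodic.
\end{Example}

\begin{proof}
Here $G_i=2^{-i}\ZZ$, the map $v$ is injective, and $v(\NN^2)$ is a monoid by Lemma \ref{exist}. So $S_X+S_X\subset2+v(\NN^2)\subset S_X$. If $X$ is eventually periodic, then $S_X$ is the image of a periodic wedge with $\theta=0$.

Conversely, suppose that $S_X=v'(\Delta')$, for a plane sequence $\beta'_i,n'_i$ with all $n'_i\ge2$ and a periodic wedge $\Delta'$ of slope $\theta'$. We must compare the two plane sequences. Put $\gamma_i=\beta'_i+\theta'd'_i\beta'_0$. These numbers are not changed by regrouping, they satisfy $\gamma_{i+1}>n'_i\gamma_i$, and
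\begin{equation}\label{gam}
v'(a,N)=\sum j_i\gamma_i+(a-\theta'N)\beta'_0,
\end{equation}
where the $j_i$ are the digits of $N$ for the primed sequence.

By (W1), $\bigcup G'_i=\ZZ[\frac12]$. Let $i$ be large with $G'_i\ne G'_{i-1}$. Then $G'_{i-1}=G_{l-1}$ for some $l$. The least element of $S_X$ outside this group is $\beta_l+1$ or $\beta_l+2$. By (W1) and (\ref{gam}), it is also $v'(a,N)$ with $N-d'_i\ge0$ and $a-\theta'N$ bounded independently of $i$. So $\gamma_i-\beta_l$ lies in a fixed finite set. Further, $G'_i$ is generated over $G'_{i-1}$ by an element of $S_X$ within a bounded distance of $\gamma_i$. This element is less than $\beta_{l+1}$, so $G'_i=G_l$.

If $i'$ is the next index at which the primed groups grow, then $\gamma_{i'}>n'_i\cdots n'_{i'-1}\gamma_i$. Since $\beta_{l+1}/\beta_l\to2$, we get $i'=i+1$ and $n'_i=2$. Thus $l-i$ is eventually constant. The differences $\beta'_i-\beta_l$ have bounded denominators, so they lie in $G_{m-1}=\ZZ\epsilon$ for some large $m$. Regroup both sequences so that they begin with this $\epsilon$, and let $d=d_m$.

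In both descriptions, the points with second coordinate $n$ now give exactly the elements of $S_X$ in the class $w(dn)+\ZZ\epsilon$. The least of these is $\sum j_l\beta_l+O(1)$, where the $j_l$ are the digits of $dn$. By (\ref{gam}), it is also within $O(1)$ of the corresponding sum of the $\gamma_i$. So the finite subsums of the sequence $\gamma_i-\beta_l$ are bounded. As this sequence takes finitely many values, it is eventually zero. After increasing $m$, (\ref{gam}) and (W2) show that the set $(S_X-w(dn))\cap\ZZ\epsilon$ is an eventually periodic function of $n$. For $0\le r<d$, it contains $1+w(r)$ exactly when $r+dn\in X$. Hence $X$ is eventually periodic.
\end{proof}

The last example is modelled on the recurrence sequence of Lech \cite{L}. A related failure of periodicity appears in \cite{CS}.

\begin{Example}\label{ExP}(positive characteristic)

For every odd prime $p$, there is a value semigroup on a two dimensional local domain of characteristic $p$ which is not a value semigroup on any two dimensional local domain containing $\QQ$.
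\end{Example}

\begin{proof}
Let $k=\mathbb F_p(\tau)$, with $\tau$ transcendental. Let $T\subset k[x,y]$ be the graded subring whose forms $f$ of degree $n$ are those with
$$
f(1,1)=(1+\tau)^nf(1,0),\qquad f(1,-1)=(1-\tau)^nf(1,0).
$$
It contains $x+\tau y$ and all multiples of $y(x^2-y^2)$. So $k[x,y]$ is finite over $T$, and $T$ is a two dimensional domain of finite type over $k$. Let $\nu$ be the monomial valuation with $\nu(x)=\sqrt2$ and $\nu(y)=1$, and let $S$ be its semigroup on the localization of $T$ at the center. The cone of $S$ is the first quadrant.

For $n\ge1$, we have $\nu(x^{n-1}y)\in S$ if and only if $x^{n-1}(ax+y)\in T$ for some $a\in k$. This happens if and only if $(1+\tau)^n+(1-\tau)^n=2$. Write $n=p^en'$ with $p\nmid n'$. The identity holds for $n$ exactly when it holds for $n'$. The coefficients of $\tau^{n'}$ and $\tau^{n'-1}$ show that this is so exactly when $n'=1$. The powers of $p$ are not an eventually periodic set, so $S$ violates Proposition \ref{periodic}.
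\end{proof}

Two questions remain in dimension two. The first is which sets of lattice points can appear in the strips along an irrational edge. The second is what should replace periodicity when the residue characteristic is positive.

\begin{thebibliography}{99}

\bibitem{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, N\'eron Models, Springer, 1990.

\bibitem{CDK} S. D. Cutkosky, K. Dalili and O. Kashcheyeva, Growth of rank 1 valuation semigroups, Comm. Algebra 38 (2010), 2768--2789. Numbering as in arXiv:0809.3507v1.

\bibitem{CHR} S. D. Cutkosky, J. Herzog and A. Reguera, Poincar\'e series of resolutions of surface singularities, Trans. Amer. Math. Soc. 356 (2004), 1833--1874.

\bibitem{CS} S. D. Cutkosky and V. Srinivas, On a problem of Zariski on dimensions of linear systems, Ann. of Math. 137 (1993), 531--559.

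\bibitem{CT} S. D. Cutkosky and B. Teissier, Semigroups of valuations on local rings, Michigan Math. J. 57 (2008), 173--193.

\bibitem{CV} S. D. Cutkosky and Pham An Vinh, Valuation semigroups of two dimensional local rings, Proc. London Math. Soc. 108 (2014), 350--384. Numbering as in arXiv:1105.1448.

\bibitem{D} A. Dutta, Generating sequences and semigroups of valuations on 2-dimensional normal local rings, Ann. Fac. Sci. Toulouse Math. 29 (2020), 619--647.

\bibitem{FJ} C. Favre and M. Jonsson, The Valuative Tree, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{F} D. Ferrand, Conducteur, descente et pincement, Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem{GR} W. Gignac and M. Ruggiero, Local dynamics of non-invertible maps near normal surface singularities, arXiv:1704.04726.

\bibitem{G} H. Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, Math. Ann. 146 (1962), 331--368.

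\bibitem{K} J. Koll\'ar, Singularities of the Minimal Model Program, Cambridge Tracts in Math. 200, Cambridge University Press, 2013.

\bibitem{L} C. Lech, A note on recurring series, Ark. Mat. 2 (1953), 417--421.

\bibitem{M} S. MacLane, A construction for absolute values in polynomial rings, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem{S} M. Spivakovsky, Valuations in function fields of surfaces, Amer. J. Math. 112 (1990), 107--156.

\end{thebibliography}

\end{document}
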